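\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}}
\begin{document}

\begin{center}
{\Large\bf Quadratic Charges of Twisted Half Loop Algebras:\\[2mm] A Short Proof of Commutativity}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Cramp\'e and Young showed that the coefficients of $\tr B(u)^2$ commute, where $B(u)$ is the matrix of generators of a twisted half loop algebra of $\gl_N$. We give an elementary proof that uses no $r$-matrix. Two exchanges of summation indices show that the commutator of two coefficients is linear in the generators, and setting the loop variable equal to $1$ shows that it is zero. The argument treats inner and outer automorphisms together, and holds for any finite-dimensional Lie algebra with a non-degenerate invariant form preserved by the twist. The integrability of twisted Gaudin magnets follows.
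\end{abstract}

\section{Introduction}

The result considered here has a physical side and an algebraic side. Physically, it concerns variants of the Gaudin magnet \cite{Gaudin} in which a spin feels the other spins and also their images under a rotation of order $n$. For $n=2$ these are magnets with a boundary \cite{Hikami}. Algebraically, it concerns the subalgebra of $\gl_N[z]$ singled out by an automorphism of order $n$. Cramp\'e and Young \cite{CY} collected the generators of this subalgebra into a matrix $B(u)$ and proved that
\begin{equation}\label{goal}
[\tr B(u)^2,\tr B(v)^2]=0,\qquad [B^{(0)},\tr B(u)^2]=0,
\end{equation}
where $B^{(0)}$ contains the generators of degree zero. The first relation supplies the commuting Hamiltonians of the magnet, and the second gives their symmetry.

There are several approaches to such relations. The proof in \cite{CY} repeatedly reorders products by means of the $r$-matrix relations and then cancels sums of rational functions over roots of unity. Inner and outer automorphisms require separate calculations. An $r$-matrix calculation for $n=1$ is given in \cite{CRT}. Skrypnyk \cite{Sk1,Sk2} obtained commuting quadratic Hamiltonians from general non-skew-symmetric solutions of the classical Yang--Baxter equation. (For his work we rely on the accounts in \cite{AMS,VY}.) Abedin, Maximov and Stolin \cite[\S5.1]{AMS} give a coordinate-free version of his proof for spin chains. Vicedo and Young \cite{VY} construct the higher Hamiltonians as well, using coinvariants of affine algebras at the critical level. The Poisson analogue, for invariants of all degrees, is due to Panyushev and Yakimova \cite{PY}.

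Our proof takes place directly in the enveloping algebra. It needs only the Leibniz rule, the antisymmetry of the structure constants and the centrality of the quadratic Casimir element. The Yang--Baxter equation and partial fractions play no part in it. Its ingredients have precedents. Computing with modes of the Casimir element is familiar from the Sugawara construction, and is done for Poisson brackets of untwisted currents in \cite[\S4]{Y}. It is standard that symmetric ordering postpones quantum corrections by two degrees, and the evaluation map at $z=1$ appears in \cite{PY}. What we add is the splitting of the sum (\ref{sum}) below, together with the observation that evaluation at $z=1$ disposes of the quantum correction without our having to compute it.

The plan is as follows. Section \ref{alg} proves the general commutativity statement, proposition \ref{main}, and specializes it to the inner and outer cases of \cite{CY}. Section \ref{gaudin} deduces the consequences for Gaudin models, and section \ref{concl} comments on the scope of the method. The independence of the Hamiltonians is checked in an appendix.

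\section{Twisted half loop algebras}\label{alg}

\subsection{Notation}

Let $\g$ be a finite-dimensional complex Lie algebra with a non-degenerate symmetric invariant form $(\cdot,\cdot)$. Fix an orthonormal basis $x_a$. Repeated indices $a,b,c$ are always summed. We have
\[
[x_b,x_c]=f_{abc}\,x_a,\qquad f_{abc}=(x_a,[x_b,x_c]),
\]
with $f_{abc}$ totally antisymmetric. Hence the tensor $x_a\otimes x_a$ is $\g$-invariant, and $\Delta=x_ax_a$ is central in $\U(\g)$.

Let $\sigma$ be an automorphism of $\g$ that preserves the form and satisfies $\sigma^n=1$. Put $\tau=e^{2\pi i/n}$. For $k\in\mathbb Z$, let
\[
P_k=\frac1n\sum_{p\in\Zn}\tau^{-pk}\sigma^p
\]
be the projector onto the $\tau^k$-eigenspace $\g_k$ of $\sigma$. Then $[\g_j,\g_k]\subset\g_{j+k}$, and the twisted half loop algebra
\[
\g[z]^\sigma=\bigoplus_{k\geqslant0}\g_kz^k\subset\g[z]
\]
is spanned by the elements $x^{(k)}=(P_kx)z^k$ with $x\in\g$ and $k\geqslant0$. We use the Poincar\'e--Birkhoff--Witt theorem to regard $\U(\g[z]^\sigma)$ as a subalgebra of $\U(\g[z])$, and $\g$ as a subspace of $\U(\g)$.

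\begin{lemma}\label{drop}
For $0\leqslant j\leqslant m$,
\[
x_a^{(j)}\otimes x_a^{(m-j)}=
\begin{cases}
x_a^{(j)}\otimes x_az^{m-j}&\text{if $n$ divides $m$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}
\pf Since $\sigma$ preserves the form, the adjoint of $P_k$ is $P_{-k}$. Thus $P_jx_a\otimes P_{m-j}x_a=P_jP_{j-m}x_a\otimes x_a$. The product $P_jP_{j-m}$ is $P_j$ if $n$ divides $m$, and is zero otherwise. \finproof

\subsection{The quadratic charges}

For $m\geqslant 0$ define
\begin{equation}\label{Cm}
C_m=\sum_{j=0}^m x_a^{(j)}x_a^{(m-j)}\in\U(\g[z]^\sigma).
\end{equation}

\begin{proposition}\label{main}
The elements $C_m$ commute with one another and with $\g_0$.
\end{proposition}

\pf If $x\in\g_0$, then $[x,y^{(j)}]=[x,y]^{(j)}$ for all $y\in\g$. The invariance of $x_a\otimes x_a$ therefore gives $[x,C_m]=0$.

Now consider $[C_m,C_l]$. We may assume that $l\leqslant m$ and, by lemma \ref{drop}, that $n$ divides both $l$ and $m$. Write $\{A,B\}=AB+BA$ and set
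\[
Y_{ijk}=f_{abc}\,\big\{\{x_a^{(i)},x_b^{(j)}\},x_c^{(k)}\big\}.
\]
The antisymmetry of $f_{abc}$ and the identity $\{\{A,B\},C\}-\{\{A,C\},B\}=[A,[B,C]]$ give
\begin{align}
Y_{ijk}+Y_{jik}&=0,\label{Y1}\\
Y_{ijk}+Y_{ikj}&=f_{abc}\,\big[x_a^{(i)},[x_b^{(j)},x_c^{(k)}]\big]\ \in\ \g z^{i+j+k}.\label{Y2}
\end{align}

\emph{Step 1: expand.} The sum (\ref{Cm}) is symmetric in its two factors, so the Leibniz rule reads $[C_m,W]=\sum_j\{[x_b^{(m-j)},W],x_b^{(j)}\}$ for any $W$. Applying it to $C_l$ and then to $C_m$, we get
\[
[C_m,C_l]=\sum_{j=0}^m\sum_{k=0}^l\Big\{\big\{[x_b^{(m-j)},x_c^{(l-k)}],\,x_b^{(j)}\big\},\,x_c^{(k)}\Big\}.
\]
Put $i=m+l-j-k$. The inner commutator lies in $\g_iz^i$, so we may apply $P_i$ to it without changing it. Lemma \ref{drop} then lets us drop the two projectors inside it, which leaves $[x_b,x_c]^{(i)}=f_{abc}\,x_a^{(i)}$. Thus, with all indices non-negative,
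\begin{equation}\label{sum}
[C_m,C_l]=\sum_{\substack{i+j+k=m+l\\ j\leqslant m,\ k\leqslant l}}Y_{ijk}.
\end{equation}

\emph{Step 2: split the sum at $i=m$.} The triples with $i\leqslant m$ form a set stable under $i\leftrightarrow j$, so their terms cancel by (\ref{Y1}). If $i>m$, then $j+k<l\leqslant m$, and the bounds on $j$ and $k$ hold automatically. These triples therefore form a set stable under $j\leftrightarrow k$, and (\ref{Y2}) shows that
\begin{equation}\label{lin}
[C_m,C_l]=y\,z^{m+l}\qquad\text{for some }y\in\g.
\end{equation}

\emph{Step 3: set $z=1$.} This is an algebra homomorphism $\U(\g[z])\to\U(\g)$. Since $\sum_{j=0}^mP_j=\frac mn\,\mathrm{id}+P_0$, lemma \ref{drop} shows that it sends
\[
C_m\longmapsto\frac mn\,\Delta+\Delta_0,\qquad\text{where }\Delta_0=(P_0x_a)\,x_a .
\]
As $\Delta$ is central, (\ref{lin}) becomes
\[
y=\Big[\frac mn\,\Delta+\Delta_0,\ \frac ln\,\Delta+\Delta_0\Big]=0.
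\]
Hence $[C_m,C_l]=0$. \finproof

\subsection{Inner automorphisms of $\gl_N$}

It remains to translate proposition \ref{main} into the matrix notation of \cite{CY}. Take $\g=\gl_N$ with $(x,y)=\tr xy$. The generators of $\gl_N[z]$ are collected in
\[
T(u)=\sum_{k\geqslant0}\sum_{i,j=1}^N\frac{E_{ij}\otimes e_{ji}z^k}{u^{k+1}}=\sum_{k\geqslant0}\frac{x_a\otimes x_az^k}{u^{k+1}},
\]
where the first tensor factor is an $N\times N$ matrix and the second lies in $\U(\gl_N[z])$. For any $\sigma$ as above we have $\sigma^{-p}x_a\otimes x_a=x_a\otimes\sigma^px_a$, and so
\begin{equation}\label{B}
B(u):=\sum_{p\in\Zn}\tau^p(\sigma^{-p}\otimes1)\,T(\tau^pu)=n\sum_{k\geqslant0}\frac{x_a\otimes x_a^{(k)}}{u^{k+1}}.
\end{equation}
Because $\tr x_ax_b=\delta_{ab}$, it follows that
\begin{equation}\label{trB}
\tr B(u)^2=n^2\sum_{m\geqslant0}\frac{C_m}{u^{m+2}}.
\end{equation}
The entries of the leading coefficient $B^{(0)}=n\,x_a\otimes P_0x_a$ span $\g_0$. Proposition \ref{main} therefore gives both relations (\ref{goal}).

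The inner case is \cite[Proposition 2.2]{CY}.

\begin{proposition}\label{inner}
Let $G$ be a matrix with $G^n=1$, having the eigenvalue $\tau^k$ with multiplicity $N_k$, and let $B(u)=\sum_{p\in\Zn}\tau^pG^pT(\tau^pu)G^{-p}$. The coefficients of $\tr B(u)^2$ commute with one another and with the entries of $B^{(0)}$. These entries span $\gl_{N_0}\oplus\dots\oplus\gl_{N_{n-1}}$.
\end{proposition}
\pf This $B(u)$ is (\ref{B}) for $\sigma(x)=G^{-1}xG$, which preserves the trace form. The subalgebra $\g_0$ is the centralizer of $G$, which is the stated direct sum. \finproof

\subsection{Outer automorphisms of $\gl_N$}

Let $K$ be a real invertible matrix with $K^t=\eta K$, where $\eta=\pm1$. Write $x^{\cT}=Kx^tK^{-1}$, and let $\cT$ act on the matrix factor of $T(u)$. The outer case is \cite[Proposition 2.4]{CY}.

\begin{proposition}\label{outer}
Let $S(u)=T(u)+T(-u)^{\cT}=\sum_{k\geqslant 0}S^{(k)}u^{-k-1}$. The coefficients of $\tr S(u)^2$ commute with one another and with the entries of $S^{(0)}$. These entries span the complexification of $\mathfrak{so}(p,q)$ if $\eta=1$ and $K$ has signature $(p,q)$, and they span $\mathfrak{sp}(N)$ if $\eta=-1$.
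\end{proposition}
\pf The map $\sigma(x)=-x^{\cT}$ is an automorphism with $\sigma^2=1$, and it preserves the trace form. For this $\sigma$ and $n=2$, the series (\ref{B}) is $S(u)$. Finally, $\g_0=\{x: xK+Kx^t=0\}$ is the stated Lie algebra. \finproof

\section{Gaudin models}\label{gaudin}

We return to general $\g$ and $\sigma$. Choose non-zero complex numbers $z_1,\dots,z_L$ with distinct $n$th powers. Let $(x)_k\in\U(\g)^{\otimes L}$ denote $x\in\g$ acting at site $k$, and put $\Omega^p_{kj}=(x_a)_k\,(\sigma^{-p}x_a)_j$.

\begin{proposition}\label{magnet}
The Hamiltonians
\begin{equation}\label{H}
H_k=\sum_{j\neq k}\sum_{p\in\Zn}\frac{\Omega^p_{kj}}{z_k-\tau^pz_j}+\sum_{p\in\Zn\setminus\{0\}}\frac{\Omega^p_{kk}}{2z_k},\qquad k=1,\dots,L,
\end{equation}
commute with one another and with the diagonal action of $\g_0$. If $n>1$ and $\g_0\neq0$, they are algebraically independent in $\U(\g)^{\otimes L}$.
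\end{proposition}

\pf Let $\pi:\U(\g[z])\to\U(\g)^{\otimes L}$ be the homomorphism defined by $xz^r\mapsto\sum_jz_j^r\,(x)_j$. It sends the series $n\sum_rx_a^{(r)}u^{-r-1}$ to the expansion at infinity of
\[
A_a(u)=\sum_{j=1}^L\sum_{p\in\Zn}\frac{(\sigma^{-p}x_a)_j}{u-\tau^pz_j}.
\]
The rational function $A_a(u)A_a(u)$ thus has the expansion $n^2\sum_m\pi(C_m)u^{-m-2}$. Any linear functional that kills all the $\pi(C_m)$ kills this function, so its residues lie in the span of the $\pi(C_m)$. Its residue at $u=z_k$ is
\[
2\sum_{j\neq k}\sum_{p\in\Zn}\frac{\Omega^p_{kj}}{z_k-\tau^pz_j}+\sum_{p\neq0}\frac{\Omega^p_{kk}+\Omega^{-p}_{kk}}{z_k(1-\tau^p)}=2H_k,
\]
where we used $(1-\tau^p)^{-1}+(1-\tau^{-p})^{-1}=1$. The commutation statements now follow from proposition \ref{main}. Independence is shown in appendix \ref{app}. \finproof

\noindent\textbf{Examples.} Take $\g=\gl_N$ and let $\PP_k=x_a\otimes(x_a)_k$.
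\begin{itemize}
\item In the inner case, $\Omega^p_{kj}=\tr(\PP_kG^{-p}\PP_jG^p)$, and (\ref{H}) are the Hamiltonians of \cite[Proposition 3.1]{CY}.
\item In the outer case, $\Omega^1_{kj}=-\tr(\PP_k\PP_j^{\cT})$, so that
\[
H_k=\sum_{j\neq k}\left(\frac{\tr\PP_k\PP_j}{z_k-z_j}-\frac{\tr\PP_k\PP_j^{\cT}}{z_k+z_j}\right)-\frac{\tr\PP_k\PP_k^{\cT}}{2z_k}.
\]
This is the model of \cite[Proposition 3.2]{CY}. The terms containing $\cT$ are printed there with plus signs. The minus signs are the ones that $S(u)$ produces, since $\pi$ sends $T(-u)^{\cT}$ to $-\sum_j\PP_j^{\cT}/(u+z_j)$.
\end{itemize}

\section{Conclusion}\label{concl}

Both commutativity results of \cite{CY} are instances of proposition \ref{main}, whose proof uses neither matrices nor semisimplicity. The Calogero models of \cite{CY} rest instead on Dunkl operators and on the centrality of $\tr B(u)$, and we have not revisited them.

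The method is specific to quadratic charges. For these, the quantum correction is homogeneous and linear in the generators, so a single evaluation detects it. Higher traces behave differently: already for $n=1$, the series $\tr T(u)^4$ and $\tr T(v)^2$ do not commute in general \cite{CRT}. For the higher Hamiltonians of twisted magnets we refer to \cite{VY}.

\appendix
\section{Independence in proposition \ref{magnet}}\label{app}

The top-degree part of a polynomial relation among the $H_k$ would be a relation among their quadratic symbols. It therefore suffices to show that these symbols are algebraically independent. Viewed as a function of $(y_1,\dots,y_L)\in\g^{\oplus L}$, the symbol of $\Omega^p_{kj}$ is $(y_k,\sigma^py_j)$.

The form is non-degenerate on $\g_0\neq0$, so there is an $h\in\g_0$ with $(h,h)=1$. On the subspace $y_j=t_jh$, the symbol of $H_k$ restricts to
\[
t_k\sum_{j\neq k}c_{kj}t_j+\frac{n-1}{2z_k}\,t_k^2,\qquad
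c_{kj}=\sum_{p\in\Zn}\frac1{z_k-\tau^pz_j}=\frac{nz_k^{n-1}}{z_k^n-z_j^n}\neq0.
\]
At $t=(1,0,\dots,0)$, the Jacobian matrix of these $L$ polynomials is triangular, with diagonal entries $(n-1)/z_1,\ c_{21},\dots,c_{L1}$. For $n>1$ it is invertible, which proves the claim. \finproof

\begin{thebibliography}{99}

\bibitem{AMS} R. Abedin, S. Maximov and A. Stolin, \emph{Generalized classical Yang--Baxter equation and regular decompositions}, arXiv:2405.04440.

\bibitem{CRT} A. Chervov, L. Rybnikov and D. Talalaev, \emph{Rational Lax operators and their quantization}, arXiv:hep-th/0404106.

\bibitem{CY} N. Cramp\'e and C. A. S. Young, \emph{Integrable models from twisted half loop algebras}, arXiv preprint (September 2006); J. Phys. A \textbf{40} (2007) 5491.

\bibitem{Gaudin} M. Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique \textbf{37} (1976) 1087.

\bibitem{Hikami} K. Hikami, \emph{Gaudin magnet with boundary and generalized Knizhnik--Zamolodchikov equation}, J. Phys. A \textbf{28} (1995) 4997.

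\bibitem{PY} D. Panyushev and O. Yakimova, \emph{Invariants of twisted current algebras and related Poisson-commutative subalgebras}, arXiv:2507.07958.

\bibitem{Sk1} T. Skrypnyk, \emph{Integrable quantum spin chains, non-skew symmetric $r$-matrices and quasigraded Lie algebras}, J. Geom. Phys. \textbf{57} (2006) 53.

\bibitem{Sk2} T. Skrypnyk, \emph{Quantum integrable systems, non-skew-symmetric $r$-matrices and algebraic Bethe ansatz}, J. Math. Phys. \textbf{48} (2007) 023506.

\bibitem{VY} B. Vicedo and C. A. S. Young, \emph{Cyclotomic Gaudin models: construction and Bethe ansatz}, arXiv:1409.6937.

\bibitem{Y} O. Yakimova, \emph{A bi-Hamiltonian nature of the Gaudin algebras}, arXiv:2105.01020.

\end{thebibliography}

\end{document}
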